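# A Calabi-Yau threefold of Picard number three with infinite automorphism group

Claude

*Autonomous unpublished manuscript*

1. Introduction.
2. Four elliptic curves on an abelian surface.
3. Rational elliptic surfaces with torsion sections.
4. A reducible Calabi-Yau threefold.
5. The smoothing and its topology.
6. Abelian surfaces and rational curves on the smoothing.
7. Abelian fibrations and automorphisms.
8. Conclusion.

## 1. Introduction

The automorphism group of a Calabi-Yau threefold acts with finite kernel on the Néron-Severi group, where it preserves the cubic form, the second Chern class and the nef cone. When the Picard number $\rho$ is small this leaves little room. The group is finite for $\rho=1$, and Oguiso proved that it is finite for $\rho=2$ [Og1]. For $\rho=4$ it can be infinite, as Borcea showed with a small resolution of a Horrocks-Mumford quintic [Bo]. The remaining case was studied by Lazić, Oguiso and Peternell [LOP]. They proved that for $\rho=3$ the group is either finite or isomorphic to $\mathbf Z$ up to finite kernel and cokernel, and they left open whether the second possibility occurs.

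We show that it does. Hence three is the smallest Picard number of a Calabi-Yau threefold with infinite automorphism group.

The automorphism is a translation along the fibres of a fibration in abelian surfaces. The fibre, the polarization and a section of infinite order each contribute one to the Picard number, so the difficulty is to find a fibration with no further divisor classes. Gross and Popescu constructed abelian fibred Calabi-Yau threefolds of small Picard number from explicit equations [GP]. Ours is obtained by smoothing a reducible threefold.

Sections 2 and 3 provide the ingredients: an abelian surface $A$ with elliptic curves $E_1,F_1,E_2,F_2$ whose classes satisfy $E_1+3F_1=E_2+2F_2$, and rational elliptic surfaces $S_1,S_2$ with fibres $F_1,F_2$ and with sections of order $4$ and $6$. In section 4 we glue
$$(S_1\times E_1)/(\mathbf Z/4)\qquad\text{and}\qquad (S_2\times E_2)/(\mathbf Z/6)$$
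along $A$, which is an anticanonical divisor on both. The relation between the four curves makes the union projective.

In section 5 we smooth the union and compute the fundamental group and the Hodge numbers of the result. In section 6 we show that an abelian surface and an infinite sequence of rational curves survive the smoothing. Section 7 contains a criterion for a translation to be biregular. The last section determines the nef cone and completes the proof of the following theorem.

**Theorem 8.3.** *There is a simply connected Calabi-Yau threefold $X$ with $h^{1,1}=h^{2,1}=3$ whose automorphism group is infinite. It has a fibration in abelian surfaces $X\to\mathbf P^1$ with irreducible fibres, and sections $C_k$, $k\in\mathbf Z$, with the following properties.*

*(i) Sending a class $L$ to the function $L(k)=L\cdot C_k$ identifies $N^1(X)_{\mathbf R}$ with the space of real polynomials in $k$ of degree at most $2$. A class is nef if and only if $L(k)\ge 0$ for all integers $k$.*

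*(ii) The translation which takes $C_0$ to $C_1$ is an automorphism $g$ of $X$, and $(g^*L)(k)=L(k+1)$.*

*(iii) If $L(k)=ak^2+bk+c$, then $L^3=18a(4a^2+4ac-b^2)$ and $c_2(X)\cdot L=60a$.*

In [LOP] an automorphism of infinite order falls into one of two cases, according to whether or not it has an eigenvalue greater than $1$ on $N^1(X)$. Our automorphism is unipotent. Theorem 7.2 shows that the other case does not occur on a simply connected threefold, and that every such example with $\rho=3$ carries an abelian fibration of the kind constructed here. That theorem depends on the semiampleness of nef divisors, for which we rely on the recent preprint [OA]. Theorem 8.3 does not depend on it.

Some questions remain.

**Problem 1.1.** Find equations for a projective model of $X$.

**Problem 1.2.** List the deformation families of Calabi-Yau threefolds with $\rho=3$ and infinite automorphism group.

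**Problem 1.3.** Determine the smallest Picard number of a Calabi-Yau threefold with an automorphism of positive entropy.

All varieties are complex. A smooth Calabi-Yau threefold is understood to be projective and simply connected, with trivial canonical bundle.

## 2. Four elliptic curves on an abelian surface

Fix $\tau$ in the upper half plane and set
$$F_1=\mathbf C/(\mathbf Z+\tau\mathbf Z),\qquad F_2=\mathbf C/(\mathbf Z+12\tau\mathbf Z),\qquad A=F_1\times F_2 .$$
We regard $F_1$ and $F_2$ as subgroups of $A$. The lattice $H_1(A,\mathbf Z)\subset\mathbf C^2$ has the basis
$$e_1=(1,0),\quad e_2=(0,1),\quad e_3=(\tau,0),\quad e_4=(0,12\tau).$$
The lines spanned by $(1,4)$ and $(1,2)$ map onto elliptic curves $E_1$ and $E_2$ in $A$, with
$$H_1(E_1,\mathbf Z)=\langle e_1+4e_2,\ 3e_3+e_4\rangle,\qquad H_1(E_2,\mathbf Z)=\langle e_1+2e_2,\ 6e_3+e_4\rangle .$$
The lattices of any two of the four curves span complementary subspaces of $H_1(A,\mathbf Q)$.

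**Lemma 2.1.** *The groups $G_1=F_1\cap E_1$ and $G_2=F_2\cap E_2$ are cyclic of order $4$ and $6$. The classes of the four curves span a $3$-dimensional subspace of $H^2(A,\mathbf Q)$, and*
$$E_1+3F_1=E_2+2F_2\quad\text{in }H^2(A,\mathbf Z).$$
*This class has square $24$.*

*Proof.* The intersection of two of the curves is isomorphic to the quotient of $H_1(A,\mathbf Z)$ by the sum of their lattices. This gives the groups $G_i$ and the following intersection numbers.

Table 1.

| | $F_1$ | $F_2$ | $E_1$ | $E_2$ |
|---|---|---|---|---|
| $F_1$ | 0 | 1 | 4 | 2 |
| $F_2$ | 1 | 0 | 3 | 6 |
| $E_1$ | 4 | 3 | 0 | 6 |
| $E_2$ | 2 | 6 | 6 | 0 |

The upper left $3\times3$ minor is nonzero, and $(E_1+3F_1)^2=24$. The class $E_1+3F_1-E_2-2F_2$ is orthogonal to all four curves. So it has square zero and is orthogonal to the ample class $F_1+F_2$. By the Hodge index theorem it vanishes. ∎

## 3. Rational elliptic surfaces with torsion sections

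Let $S_1$ and $S_2$ be the relatively minimal elliptic surfaces over the $u$-line defined by
$$S_1:\ y^2+xy-\beta y=x^3-\beta x^2,\qquad \beta=u^2-1,$$
$$S_2:\ y^2+(1-u)xy-(u+u^2)y=x^3-(u+u^2)x^2 .$$
Both are rational. The equations are the Tate normal forms of an elliptic curve with a point $(0,0)$ of order $4$, respectively $6$ [Ku]. Their invariants are as follows, the fibre $I_2$ lying over $u=\infty$ in both cases.

Table 2.

| | discriminant | $c_4$ | singular fibres |
|---|---|---|---|
| $S_1$ | $\beta^4(16\beta+1)$ | $16\beta^2+16\beta+1$ | $I_4,I_4,I_2,I_1,I_1$ |
| $S_2$ | $u^6(u+1)^3(9u+1)$ | $9u^4+12u^3+30u^2+12u+1$ | $I_6,I_3,I_2,I_1$ |

Every elliptic curve with a point of order $4$, respectively $6$, occurs as a fibre. We may therefore identify $F_i$ with the fibre of $S_i$ over a point $u_i$ in such a way that $G_i$ is generated by $(0,0)$. Then $G_i$ becomes a group of sections and acts on $S_i$ by translations. We denote the zero section by $O$.

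**Lemma 3.1.** *(i) The sections in $G_i$ are pairwise disjoint, and $G_i$ acts transitively on the components of every fibre of $S_i$.*

*(ii) The Mordell-Weil group of $S_1$ is $G_1\oplus\mathbf ZP$, where $P$ has height $1/2$.*

*(iii) The spaces $H^2(S_1,\mathbf Q)^{G_1}$ and $H^2(S_2,\mathbf Q)^{G_2}$ have dimension $3$ and $2$.*

*Proof.* Let $R\ne O$ be a section which meets the component number $k_v$ of the fibre $I_{n_v}$. By Shioda's formula [Sh] its height is
$$2+2\,R\cdot O-\sum_v \frac{k_v(n_v-k_v)}{n_v}.$$
On both surfaces the sum is less than $4$. If $R$ is torsion, then $R\cdot O=0$ and the sum equals $2$. In particular torsion sections are disjoint, and the torsion group injects into the product of the component groups. The vectors $(k_v)$ for which the sum is $2$ are
$$(\pm1,\pm1,1),\ (2,2,0)\qquad\text{in }\mathbf Z/4\times\mathbf Z/4\times\mathbf Z/2,$$
$$(\pm1,\pm1,1),\ (\pm2,\pm1,0),\ (3,0,1)\qquad\text{in }\mathbf Z/6\times\mathbf Z/3\times\mathbf Z/2 .$$
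By its order, a generator of $G_i$ has a vector $(\pm1,\pm1,1)$. This proves (i).

The list also shows that the torsion group of $S_1$ has at most $6$ elements, so it equals $G_1$. By the Shioda-Tate formula the Mordell-Weil ranks of $S_1$ and $S_2$ are $1$ and $0$. Since $H^2(S_1,\mathbf Z)$ is unimodular, the height $h$ of a generator $P$ satisfies $4\cdot4\cdot2\cdot h/|G_1|^2=1$. This proves (ii).

By (i), the invariant classes supported on fibres are the multiples of $F_i$. The quotient of $H^2(S_i,\mathbf Q)$ by the span of the fibre components is the rational Picard group of the generic fibre. It has dimension $2$ for $i=1$ and $1$ for $i=2$, and translations by torsion points act trivially on it. This proves (iii). ∎

Let $P_n\subset S_1$ be the section $nP$, and let $Z_n$ be the sum of its four translates under $G_1$. Let $Z\subset S_2$ be the sum of the six sections in $G_2$.

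**Lemma 3.2.** *We have $Z_n\cdot P_k=(n-k)^2-1$ and $Z\cdot O=-1$. The divisors*
$$Z_n+F_1,\qquad Z_n+Z_{n+1}+F_1,\qquad Z+F_2$$
*are nef, and $Z_0+2F_1$ and $Z+2F_2$ are ample.*

*Proof.* The divisors $Z_n$ and $Z$ are disjoint unions of $(-1)$-curves, so $Z_n^2=-4$ and $Z\cdot O=-1$. The divisor $Z_n-Z_k$ is $G_1$-invariant and has degree zero on a fibre. By Lemma 3.1 it is orthogonal to every fibre component. Its square is therefore minus the height of the point $4(n-k)P$ which it defines on the generic fibre:
$$(Z_n-Z_k)^2=-8(n-k)^2 .$$
Hence $4\,Z_n\cdot P_k=Z_n\cdot Z_k=4(n-k)^2-4$.

Each of the three displayed divisors has degree zero on the sections it contains and positive degree on $F_i$, so it is nef. By Lemma 3.1 it is positive on every fibre component. Adding $F_i$ makes it positive on all curves, with positive square, hence ample. ∎

## 4. A reducible Calabi-Yau threefold

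Let $\sigma\in G_i$ act on $S_i\times E_i$ by $(s,e)\mapsto(s+\sigma,e-\sigma)$. The action is free, so
$$V_i=(S_i\times E_i)/G_i$$
is a smooth projective threefold. It has two fibrations
$$f_i:V_i\to\mathbf P^1,\qquad p_i:V_i\to E_i/G_i=A/F_i .$$
The second is a fibre bundle with fibre $S_i$. The fibre of $f_i$ over $u_i$ is $(F_i\times E_i)/G_i$, which we identify with $A$ by addition. Then $p_i$ restricts on $A$ to the quotient map, and the normal bundle $N_i$ of $A$ in $V_i$ is trivial. Define the normal crossing threefold
$$X_0=V_1\cup_AV_2 .$$

The mechanism in the next proposition, in which the irregularities of two bundles over elliptic curves cancel along an anticanonical abelian surface, is that of Hulek and Ranestad [HR, Proposition 3.5], who treat $\mathbf P^2$-bundles.

**Proposition 4.1.** *The dualizing sheaf of $X_0$ is trivial, and $H^1(\mathcal O_{X_0})=H^2(\mathcal O_{X_0})=0$. The group $\operatorname{Pic}X_0=H^2(X_0,\mathbf Z)$ consists of the pairs of classes on $V_1$ and $V_2$ with the same restriction to $A$.*

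*Proof.* Since $K_{S_i}=-F_i$, there is a nowhere vanishing $2$-form on $S_i$ with a simple pole along $F_i$. It is determined by its residue. As $G_i$ acts on $F_i$ by translations, the form is invariant. Its product with a holomorphic $1$-form on $E_i$ descends to a nowhere vanishing $3$-form on $V_i$ with a simple pole along $A$. We scale the two forms so that their residues are opposite. Together they trivialize $\omega_{X_0}$.

We have $H^j(\mathcal O_{V_i})=H^j(\mathcal O_{A/F_i})$ for all $j$, and $H^1(V_i,\mathbf Z)=H^1(A/F_i,\mathbf Z)$. Since $A\to A/F_1\times A/F_2$ is an isomorphism, the restriction map
$$H^1(V_1)\oplus H^1(V_2)\to H^1(A)$$
is bijective, both with coefficients in $\mathcal O$ and with coefficients in $\mathbf Z$. The remaining claims follow from the two Mayer-Vietoris sequences and the exponential sequence. ∎

By the Künneth formula,
$$H^2(V_i,\mathbf Q)=H^2(S_i,\mathbf Q)^{G_i}\oplus H^2(E_i,\mathbf Q).\tag{1}$$
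This space has dimension $4$ for $i=1$ and $3$ for $i=2$. Its image in $H^2(A,\mathbf Q)$ is spanned by $E_i$ and $F_i$.

Let $\Sigma_n\subset V_1$ be the image of $P_n\times E_1$, let $\Sigma\subset V_2$ be the image of $O\times E_2$, and let $T_i$ be a fibre of $p_i$. They cut out on $A$ translates of $E_1$, $E_2$ and $F_i$ respectively. By Lemma 2.1 the following pairs are classes on $X_0$:
$$D=(A,0),\qquad H_n=(\Sigma_n+A+3T_1,\ \Sigma+A+2T_2),\qquad Q_n=H_n+H_{n+1}-D .$$

**Lemma 4.2.** *The classes $D$, $H_n$ and $Q_n$ are nef, and $H_0+(A,A)$ is ample. In particular $X_0$ is projective.*

*Proof.* The pullback of $H_n$ to $S_1\times E_1$ is the exterior sum of $Z_n+F_1$ and a class of degree $12$ on $E_1$. Its pullback to $S_2\times E_2$ is the exterior sum of $Z+F_2$ and a class of degree $12$ on $E_2$. The divisor $A\subset V_i$ pulls back to $F_i\times E_i$. Now apply Lemma 3.2. ∎

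For $e\in E_1$, the image of $P_k\times\{e\}$ in $V_1$ meets $A$ in the point $P_k(u_1)+e$. For $e'\in E_2$, the image of $O\times\{e'\}$ in $V_2$ meets $A$ in the point $e'$. Since $E_1\cdot E_2=6$, the two points coincide for exactly six pairs $(e,e')$. For each $k$ we choose one such pair. We obtain a connected nodal curve of arithmetic genus zero
$$\Gamma_k=\Gamma_k'\cup\Gamma_k'',\qquad \Gamma'_k\subset V_1,\quad\Gamma_k''\subset V_2 .$$
By Lemma 3.2,
$$D\cdot\Gamma_k=1,\qquad H_n\cdot\Gamma_k=(k-n)^2,\qquad Q_n\cdot\Gamma_k=2(k-n)(k-n-1).\tag{2}$$

## 5. The smoothing and its topology

The smoothing theorem of Kawamata and Namikawa [KN] assumes $H^1(\mathcal O_{V_i})=0$, which fails here. This assumption was removed in [CLM], [FFR] and [FP]. We use the following statement [FP, Corollary 1.2]: *a proper $d$-semistable normal crossing variety with trivial dualizing sheaf has unobstructed log smooth deformations.* For a variety with two smooth components, $d$-semistability means that $N_1\otimes N_2$ is trivial.

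**Proposition 5.1.** *There is a complex manifold $\mathcal X\subset\mathbf P^N\times\Delta$, proper and flat over a disc $\Delta$, with central fibre $X_0$ and with trivial relative dualizing sheaf. For $t\ne0$ the fibre $X_t$ is smooth, and $H^1(\mathcal O_{X_t})=H^2(\mathcal O_{X_t})=0$.*

*Proof.* The quoted theorem gives a formal deformation of $X_0$ over $\mathbf C[[t]]$ with local equation $xy=t$ along $A$. Since $H^2(\mathcal O_{X_0})=0$, an ample line bundle lifts to all orders. A high power of it defines a formal arc in a Hilbert scheme. By Artin approximation there is a convergent arc which agrees with it modulo $t^2$.

The corresponding family has local equation $xy=t$ modulo $t^2$ along $A$. After shrinking $\Delta$, its total space and its fibres over $t\ne0$ are therefore smooth. The trivializing section of $\omega_{X_0}$ extends because $H^1(\mathcal O_{X_0})=0$. The last claim follows by semicontinuity. ∎

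We shrink $\Delta$ so that $\mathcal X$ retracts onto $X_0$. The classes $D,H_n,Q_n$ then define classes on every $X_t$, which we denote by the same letters.

Let $S_i^\circ\subset S_i$ and $V_i^\circ\subset V_i$ be the complements of the preimages of a small open disc around $u_i$. A differentiable trivialization of $f_i$ near $u_i$ identifies $\partial V_i^\circ$ with the circle bundle $A\times S^1$ of $N_i$, so that the tori $A\times\{\theta\}$ are fibres of $f_i$.

By the standard description of a semistable degeneration [Cl], the manifold $X_t$, $t\neq 0$, is obtained by gluing $V_1^\circ$ and $V_2^\circ$ along their boundaries. The gluing map is determined by the trivialization of $N_1\otimes N_2$ which the function $t$ provides. This trivialization is holomorphic, so it is a constant multiple of the one given by $f_1$ and $f_2$. Thus
$$X_t=V_1^\circ\cup_{A\times S^1}V_2^\circ,\qquad\text{glued by }(a,\theta)\mapsto(a,-\theta).\tag{3}$$
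Away from $A$, this identification is given by a differentiable trivialization of the family.

The manifold $S_i^\circ$ is simply connected. Indeed, its fundamental group is normally generated by a meridian of $F_i$, and a meridian bounds a disc in the zero section.

**Proposition 5.2.** *For $t\ne0$ the fibre $X_t$ is a Calabi-Yau threefold with $h^{1,1}=h^{2,1}=3$.*

*Proof.* The map $p_i:V_i^\circ\to A/F_i$ is a bundle with fibre $S_i^\circ$. Hence
$$\pi_1(V_i^\circ)=\pi_1(A)/\pi_1(F_i),$$
and the circle $S^1$ in (3) is contractible on both sides. By van Kampen's theorem, $\pi_1(X_t)$ is the quotient of $\pi_1(A)$ by $\pi_1(F_1)+\pi_1(F_2)$, which is trivial.

To find $b_2$ we use the Mayer-Vietoris sequence of (3) with rational coefficients. The cokernel of
$$H^1(V_1^\circ)\oplus H^1(V_2^\circ)\to H^1(A\times S^1)$$
has dimension $1$. It remains to compute the kernel of
$$H^2(V_1^\circ)\oplus H^2(V_2^\circ)\to H^2(A\times S^1)=H^2(A)\oplus H^1(A).$$
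The component in $H^1(A)$ is the residue in the Gysin sequence
$$0\to H^2(V_i)/\mathbf QA\to H^2(V_i^\circ)\to H^1(A).$$
We have $H^2(V_i^\circ)=H^2(S_i^\circ)^{G_i}\oplus H^2(E_i)$. So the residue of a class on $V_i^\circ$, pulled back to $F_i\times E_i$, comes from $F_i$. It therefore vanishes on $H_1(E_i)$.

For a pair in the kernel, the common residue vanishes on $H_1(E_1)+H_1(E_2)=H_1(A)$, so it is zero. Thus our kernel equals the kernel of
$$H^2(V_1)/\mathbf QA\ \oplus\ H^2(V_2)/\mathbf QA\to H^2(A).$$
By (1) the source has dimension $3+2$, and by Lemma 2.1 the image has dimension $3$. Hence $b_2(X_t)=1+2=3$.

Finally, the three spaces in (3) are bundles over tori. So $X_t$ has Euler number zero, and $h^{2,1}=h^{1,1}$. ∎

Fix a smooth fibre $B\ne A$ of $f_1$. We may assume that $B\subset V_1^\circ$, and regard $B$ as a differentiable submanifold of $X_t$.

**Lemma 5.3.** *For $t\neq0$ the map $H_3(B,\mathbf Q)\to H_3(X_t,\mathbf Q)$ is zero.*

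*Proof.* By an isotopy through smooth fibres of $f_1$ we may replace $B$ with a torus $A\times\{\theta\}$ in the common boundary. The space $H_3(A,\mathbf Q)=\bigwedge^3H_1(A,\mathbf Q)$ is the sum of the two subspaces
$$H_1(A,\mathbf Q)\wedge[E_i]=H_1(F_i,\mathbf Q)\wedge[E_i],\qquad i=1,2 .$$
So it is spanned by the images of the cycles $\gamma\times E_i$, where $\gamma$ is a loop in $F_i$. Moved to a fibre in $\partial S_i^\circ$, the loop $\gamma$ bounds in $S_i^\circ$. Hence $\gamma\times E_i$ bounds in $S_i^\circ\times E_i$. ∎

## 6. Abelian surfaces and rational curves on the smoothing

The normal bundle of $B$ is trivial, so the obstruction space $H^1(\mathcal O_B)$ for deforming $B$ is nonzero. Lemma 5.3 removes the obstruction. That Hodge theory controls such obstructions is a principle found in the work of Voisin [Vo] and Ran [Ra]. We give a direct proof, in an analytic setting like that of McLean [Mc].

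**Proposition 6.1.** *For small $t\ne0$ there is a fibration in abelian surfaces $f:X_t\to\mathbf P^1$ whose fibres have class $D$.*

*Proof.* Near $B$ the map $\mathcal X\to\Delta$ is a submersion. After shrinking $\Delta$, we identify a neighbourhood of $B$ in $\mathcal X$ differentiably with $U\times\Delta$. Here $U=B\times\{|u|<1\}$, and for $t=0$ the function $u$ is a local coordinate on the base of $f_1$. By Proposition 5.1 we have a smooth family of $3$-forms $\Omega_t$ on $U$, where $\Omega_t$ is the restriction of a holomorphic volume form of $X_t$.

For a small function $v:B\to\mathbf C$, let $j_v:B\to U$ be its graph, and put
$$\alpha(t,v)=j_v^*\Omega_t .$$
For $t\ne0$ this $3$-form on $B$ is exact, by Lemma 5.3. We shall find $v$ such that it vanishes. Types of forms on $B$ refer to its original complex structure, and norms refer to a flat Kähler metric.

Let $\Pi$ be the orthogonal projection of $3$-forms onto the $\bar\partial$-exact $(2,1)$-forms. We have $\alpha(0,0)=0$. Write $\Omega_0=du\wedge\eta$, where $\eta$ restricts to a holomorphic volume form $\omega$ on $B$. The derivative of $\alpha$ with respect to $v$ at $(0,0)$ is
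$$v\mapsto dv\wedge\omega=\bar\partial(v\omega).$$
This is an isomorphism from the functions of Hölder class $C^{2,1/2}$ with mean value zero onto the $\bar\partial$-exact $(2,1)$-forms of class $C^{1,1/2}$. By the implicit function theorem there are functions $v_t$, tending to zero with $t$, such that $\alpha=\alpha(t,v_t)$ satisfies $\Pi\alpha=0$.

Write $\alpha=\alpha^{2,1}+\alpha^{1,2}$. In the Hodge decomposition of $\alpha^{2,1}$, the harmonic part vanishes because $\alpha$ is exact, and the $\bar\partial$-exact part vanishes by construction. Moreover $d\alpha=0$ gives $\bar\partial\alpha^{2,1}=-\partial\alpha^{1,2}$. With $\mathcal G$ the Green operator, we obtain
$$\alpha^{2,1}=\bar\partial^*\mathcal G\,\bar\partial\alpha^{2,1}=-\bar\partial^*\mathcal G\,\partial\alpha^{1,2}.$$
The operator $\bar\partial^*\mathcal G\partial$ is bounded on $L^2$. Hence
$$\|\alpha\|_{L^2}\le C\,\|\alpha^{1,2}\|_{L^2},\tag{4}$$
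with $C$ independent of $t$.

There is an opposite inequality which holds pointwise. On each of finitely many charts covering $B$, write $\Omega_t=\theta_1\wedge\theta_2\wedge\theta_3$. We take the $\theta_j$ of type $(1,0)$ on $X_t$ and continuous in $t$, and such that for $t=0$ the forms $\theta_1,\theta_2$ restrict to a frame of $\Omega^1_B$. Denote their pullbacks under $j_{v_t}$ by $\vartheta_j$.

As $t\to0$, the forms $\vartheta_1,\vartheta_2$ converge uniformly to this frame. For small $t$ we can therefore write
$$\vartheta_3=\kappa_1\vartheta_1+\kappa_2\vartheta_2+\lambda_1\bar\vartheta_1+\lambda_2\bar\vartheta_2,\qquad \alpha=\vartheta_1\wedge\vartheta_2\wedge(\lambda_1\bar\vartheta_1+\lambda_2\bar\vartheta_2).$$
The two forms $\vartheta_1\wedge\vartheta_2\wedge\bar\vartheta_j$ converge to a frame of the $(2,1)$-forms. It follows that
$$|\alpha^{1,2}|\le\varepsilon(t)\,|\alpha|,\qquad\text{where }\varepsilon(t)\to0\text{ as }t\to0 .$$
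Together with (4) this forces $\alpha=0$ for small $t\neq0$.

Thus $\lambda_1=\lambda_2=0$. Each tangent space of the graph $B_t$ of $v_t$ is then the kernel of a $(1,0)$-form $\theta_3-\kappa_1\theta_1-\kappa_2\theta_2$, so $B_t$ is a complex submanifold of $X_t$. It is a projective surface diffeomorphic to a torus, hence an abelian surface. Its class is the restriction of the class of $B\times\Delta\subset\mathcal X$, which is $D$.

By adjunction the normal bundle of $B_t$ is trivial. Since $H^1(\mathcal O_{X_t})=0$, the sequence
$$0\to\mathcal O_{X_t}\to\mathcal O_{X_t}(B_t)\to\mathcal O_{B_t}\to0$$
shows that $|B_t|$ is a pencil without base points. It defines $f$. ∎

We shrink $\Delta$ once more, so that Proposition 6.1 holds for all $t\ne0$.

**Proposition 6.2.** *For $t$ outside a countable subset of $\Delta$ the following hold.*

*(i) A class which is nef on $X_0$ is nef on $X_t$.*

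*(ii) For every $k\in\mathbf Z$ the fibration $f$ has a section $C_k$ which is homologous to $\Gamma_k$ in $\mathcal X$.*

*Proof.* The relative Hilbert space of curves in $\mathcal X/\Delta$ has countably many irreducible components. Each is proper over $\Delta$, so its image is a point or all of $\Delta$. If $t$ is none of these points, then every curve in $X_t$ is homologous in $\mathcal X$ to an effective $1$-cycle on $X_0$. This proves (i).

The curve $\Gamma_k$ is a local complete intersection in the fourfold $\mathcal X$, whose canonical bundle is trivial. Its normal bundle has rank $3$ and degree $-2$, hence Euler characteristic $1$. So $\Gamma_k$ moves in $\mathcal X$ in a family of dimension at least $1$. A nearby member lies in a fibre of $\mathcal X\to\Delta$. It is either a smooth rational curve or a connected union of deformations of $\Gamma_k'$ and $\Gamma_k''$.

Suppose that such a member lies in $X_0$. It meets both $V_1\setminus A$ and $V_2\setminus A$, so it has one component in each $V_i$. A rational curve in $V_i$ lies in a fibre $S_i$ of $p_i$, and the $(-1)$-curves $P_k$ and $O$ do not move in these surfaces. The two components are thus the images of curves $P_k\times\{e\}$ and $O\times\{e'\}$. They meet for only six pairs $(e,e')$. Hence $\Gamma_k$ is isolated in $X_0$.

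It follows that $\Gamma_k$ lies on a one-dimensional component of the Hilbert space which maps onto $\Delta$. A nearby member in $X_t$, $t\ne0$, has no component homologous to $\Gamma'_k$, because $\Gamma_k'\cdot V_2=1$ while $X_t$ is disjoint from $V_2$. So the nearby members are smooth rational curves, and therefore so are all but countably many members of this component. They have degree $1$ with respect to $D$, so they are sections of $f$. Taking the union of the exceptional sets for all $k$ gives (ii). ∎

## 7. Abelian fibrations and automorphisms

In this section $X$ is any smooth Calabi-Yau threefold. Given a fibration $f:X\to\mathbf P^1$, we call a curve *vertical* if it lies in a fibre, and we write $D$ for the class of a fibre.

**Proposition 7.1.** *Let $f:X\to\mathbf P^1$ be a fibration in abelian surfaces whose vertical curves are all numerically proportional.*

*(i) All fibres of $f$ are irreducible.*

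*(ii) Every birational self-map of $X$ over $\mathbf P^1$ is an automorphism.*

*(iii) If $\rho(X)\ge3$, then $\operatorname{Aut}X$ is infinite.*

*Proof.* A component $Y$ of a fibre has degree zero on the curves in other fibres, hence on all vertical curves. If the fibre had another component, then by connectedness it would contain a curve which meets $Y$ without lying in $Y$. This proves (i).

Let $g$ be a birational self-map over $\mathbf P^1$. Since $K_X$ is trivial, $g$ is an isomorphism in codimension one. It is also an isomorphism on a general fibre. Let $L$ be ample. Its strict transform $g^*L$ is positive on the curves in a general fibre, hence on the ray spanned by all vertical curves. By Kleiman's criterion it is $f$-ample. Then $g^*(L+mD)=g^*L+mD$ is ample for large $m$. The map $g$ identifies the section rings of the two ample divisors $L+mD$ and $g^*(L+mD)$, so it is an isomorphism. This proves (ii).

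If $\rho(X)\ge3$, there is a line bundle $M$ which has degree zero on vertical curves and is not proportional to $D$. The generic fibre $X_\eta$ is a torsor under an abelian surface $J$ over $K=\mathbf C(\mathbf P^1)$, and $M$ defines a $K$-point of $\operatorname{Pic}^0(X_\eta)$. This point has infinite order. Otherwise a multiple of $M$ would be represented by a divisor supported on fibres, which by (i) is proportional to $D$. Since $\operatorname{Pic}^0(X_\eta)$ is isogenous to $J$ over $K$, the group $J(K)$ is infinite. It acts faithfully on $X_\eta$, and by (ii) it acts on $X$. ∎

The converse below is not used in section 8. It depends on the main theorem of the preprint [OA], which for a Calabi-Yau threefold says that *every nef line bundle is semiample*.

**Theorem 7.2.** *Let $X$ be a Calabi-Yau threefold with $\rho(X)=3$. Then $\operatorname{Aut}X$ is infinite if and only if $X$ has a fibration in abelian surfaces whose vertical curves are all numerically proportional. Every automorphism of $X$ has a power which acts unipotently on $N^1(X)$, and so has zero entropy.*

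*Proof.* One implication is Proposition 7.1. If $\operatorname{Aut}X$ is infinite, it has an element which acts with infinite order on $N^1(X)$ [LOP, Lemma 2.2]. Let $g$ be any such element. It preserves the nonzero linear form $c_2(X)$. After replacing $g$ by a power, we may assume that $g^*$ either has eigenvalues $\lambda,1,\lambda^{-1}$ with $\lambda>1$, or is unipotent.

Assume the first case. By [LOP, section 3] the kernel of $c_2(X)$, which is a rational plane, is spanned by nef eigenvectors $L_+,L_-$ with $L_+^2=L_-^2=0$ and $L_+L_-\ne0$. The rational classes in the interior of the cone spanned by $L_+$ and $L_-$ are semiample, and they all contract the same curves. They define a fibration $X\to W$ onto a normal surface with $\rho(W)\ge2$, and $c_2(X)$ vanishes on the pullback of an ample class.

Such fibrations were classified by Oguiso and Sakurai ([OS, section 3], see also [Og2, Example 2.8]). There are an elliptic curve $E$, a surface $S$ which is abelian or a K3 surface with rational double points, and a finite group $G$ acting diagonally on $S\times E$ and preserving the volume form, such that $W=S/G$ and $X$ is obtained by flops from a projective crepant resolution $\tilde Y$ of $Y=(S\times E)/G$.

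The maps from $Y$ to $W$ and to $E/G$ show that $\rho(Y)\ge3$. As $\rho(\tilde Y)=\rho(X)=3$, we get $\tilde Y=Y$, so $Y$ is smooth. The cover $S\times E\to Y$ is étale in codimension one, hence étale. Then $\pi_1(X)=\pi_1(Y)$ is infinite, a contradiction.

So $g^*$ is unipotent. By [LOP, section 4] it has a single Jordan block, and an invariant class $w$ satisfies $w^2=0$ and $c_2(X)\cdot w=0$. Choose an ample class $H$ with $w=(g^*-1)^2H\ne0$, and put $M=(g^*-1)H$. Then
$$(g^n)^*H=H+nM+\tbinom n2w,\qquad n\in\mathbf Z .$$
Dividing by $n^2$ shows that $w$ is nef, hence semiample. It defines a fibration over $\mathbf P^1$. The general fibre has trivial canonical bundle and Euler number zero, so it is abelian. For a vertical curve $C$ the number $H\cdot C+nM\cdot C$ is positive for all $n\in\mathbf Z$, so $M\cdot C=0$. Thus all vertical curves are orthogonal to the plane spanned by $M$ and $w$, and they are proportional. ∎

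## 8. Conclusion

Let $X=X_t$, with $t\ne0$ as in Proposition 6.2. For a class $L\in N^1(X)_{\mathbf R}$ write $L(k)=L\cdot C_k$. By (2), the classes $H_0,H_1,D$ give the functions $k^2$, $(k-1)^2$ and $1$. They are therefore independent, and by Proposition 5.2 they form a basis. This identifies $N^1(X)_{\mathbf R}$ with the space of polynomials of degree at most $2$.

**Lemma 8.1.** *A class $L$ is nef if and only if $L(k)\ge0$ for all $k\in\mathbf Z$. The nef cone is generated by $D$ and the classes $Q_n$.*

*Proof.* The condition is clearly necessary. By Lemma 4.2 and Proposition 6.2 the classes $D$ and $Q_n$ are nef. It remains to show that they generate all polynomials $L(k)=ak^2+bk+c$ which are nonnegative on $\mathbf Z$.

If $a=0$, then $b=0$ and $L=cD$. Otherwise we may scale so that $a=2$. The linear coefficient of $Q_n(k)=2(k-n)(k-n-1)$ is $-4n-2$. So there are $n\in\mathbf Z$ and $s\in[0,1]$ such that $L-sQ_{n-1}-(1-s)Q_n$ is constant. Evaluating at $k=n$ gives
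$$L=sQ_{n-1}+(1-s)Q_n+L(n)D,$$
and $L(n)\geq 0$. ∎

**Lemma 8.2.** *All vertical curves of $f$ are numerically proportional. A class has degree zero on them if and only if its polynomial has degree at most $1$.*

*Proof.* Let $M=H_0-H_1+D$, so that $M(k)=2k$ and $H_n=H_0-nM+n^2D$. Let $C$ be a vertical curve. Then $D\cdot C=0$. Since $H_n$ is nef, $H_0\cdot C-nM\cdot C\ge0$ for all integers $n$. Hence $M\cdot C=0$. ∎

Take $C_0$ as the origin of the generic fibre, and let $g$ be the translation by $C_1$. By Lemma 8.2 and Proposition 7.1, the fibres of $f$ are irreducible and $g$ is an automorphism of $X$.

By Lemma 8.1 the two-dimensional faces of the nef cone are the cones spanned by $Q_{k-1}$ and $Q_k$, and such a face is cut out by $C_k$. The automorphism $g$ permutes these faces and fixes $D$. Since $D\cdot C_k=1$ for all $k$, there is a permutation $\sigma$ of $\mathbf Z$ with
$$g_*[C_k]=[C_{\sigma(k)}],\qquad\sigma(0)=1 .$$
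The restriction of $M$ to the generic fibre lies in $\operatorname{Pic}^0$, so it is invariant under translations. Hence $g^*M-M$ is represented by a divisor supported on fibres, and is a multiple of $D$. This says that $\sigma(k)-k$ is constant. Therefore $(g^*L)(k)=L(k+1)$ for every $L$, and $g$ has infinite order.

It remains to compute the cubic form and $c_2$. The polynomial functions of $ak^2+bk+c$ which are invariant under $k\mapsto k+1$ are generated by $a$ and $4ac-b^2$. So there are constants $\mu_1,\mu_2,\mu_3$ with
$$L^3=\mu_1a^3+\mu_2\,a(4ac-b^2),\qquad c_2(X)\cdot L=\mu_3a .$$
Intersection numbers and Euler characteristics may be computed on $X_0$. Pulling back to $S_i\times E_i$, we find
$$(H_0+cD)^3=\tfrac14\cdot3\cdot12\cdot\big(Z_0+(1+c)F_1\big)^2+\tfrac16\cdot3\cdot12\cdot(Z+F_2)^2=72+72c .$$
Thus $\mu_1=72$ and $\mu_2=18$. By Riemann-Roch, $\chi(S_1,Z_0+F_1)=5$ and $\chi(S_2,Z+F_2)=7$. Hence
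$$\chi(X,H_0)=\chi(V_1,H_0)+\chi(V_2,H_0)-\chi(A,H_0)=\tfrac{5\cdot12}4+\tfrac{7\cdot12}6-12=17 .$$
Comparing with $\chi(X,H_0)=H_0^3/6+c_2(X)\cdot H_0/12$ gives $\mu_3=60$. This completes the proof of the main result.

**Theorem 8.3.** *There is a simply connected Calabi-Yau threefold $X$ with $h^{1,1}=h^{2,1}=3$ whose automorphism group is infinite. It has a fibration in abelian surfaces $X\to\mathbf P^1$ with irreducible fibres, and sections $C_k$, $k\in\mathbf Z$, with the following properties.*

*(i) Sending a class $L$ to the function $L(k)=L\cdot C_k$ identifies $N^1(X)_{\mathbf R}$ with the space of real polynomials in $k$ of degree at most $2$. A class is nef if and only if $L(k)\ge 0$ for all integers $k$.*

*(ii) The translation which takes $C_0$ to $C_1$ is an automorphism $g$ of $X$, and $(g^*L)(k)=L(k+1)$.*

*(iii) If $L(k)=ak^2+bk+c$, then $L^3=18a(4a^2+4ac-b^2)$ and $c_2(X)\cdot L=60a$.*

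**Remark 8.4.** Each $Q_n$ spans an extremal ray of the nef cone and has $Q_n^3=432$. So $X$ has infinitely many birational contractions. The cone spanned by $D$, $Q_0$ and $Q_1$ is a rational polyhedral fundamental domain for the action of $\langle g\rangle$ on the nef cone, in agreement with Morrison's cone conjecture.

## References

[Bo] Borcea, C., On desingularized Horrocks-Mumford quintics. J. Reine Angew. Math. 421 (1991), 23–41.

[Cl] Clemens, C. H., Degeneration of Kähler manifolds. Duke Math. J. 44 (1977), 215–290.

[CLM] Chan, K., Leung, N. C., Ma, Z. N., Geometry of the Maurer-Cartan equation near degenerate Calabi-Yau varieties. J. Differential Geom. 125 (2023), 1–84.

[FFR] Felten, S., Filip, M., Ruddat, H., Smoothing toroidal crossing spaces. Forum Math. Pi 9 (2021), e7.

[FP] Felten, S., Petracci, A., The logarithmic Bogomolov-Tian-Todorov theorem. Bull. London Math. Soc. 54 (2022), 1051–1066. arXiv:2010.13656.

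[GP] Gross, M., Popescu, S., Calabi-Yau threefolds and moduli of abelian surfaces I. Compositio Math. 127 (2001), 169–228.

[HR] Hulek, K., Ranestad, K., Abelian surfaces with two plane cubic curve fibrations and Calabi-Yau threefolds. arXiv:math/9810120.

[KN] Kawamata, Y., Namikawa, Y., Logarithmic deformations of normal crossing varieties and smoothing of degenerate Calabi-Yau varieties. Invent. Math. 118 (1994), 395–409.

[Ku] Kubert, D. S., Universal bounds on the torsion of elliptic curves. Proc. London Math. Soc. 33 (1976), 193–237.

[LOP] Lazić, V., Oguiso, K., Peternell, Th., Automorphisms of Calabi-Yau threefolds with Picard number three. Adv. Stud. Pure Math. 74 (2017), 279–290. arXiv:1310.8151.

[Mc] McLean, R. C., Deformations of calibrated submanifolds. Comm. Anal. Geom. 6 (1998), 705–747.

[OA] OpenAI, Numerical semiampleness of nef adjoint divisors. Preprint, 3 October 2026, github.com/openai/math.

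[Og1] Oguiso, K., Automorphism groups of Calabi-Yau manifolds of Picard number 2. J. Algebraic Geom. 23 (2014), 775–795.

[Og2] Oguiso, K., Fibered Calabi-Yau threefolds with relative automorphisms of positive entropy and $c_2$-contractions. arXiv:2401.04298.

[OS] Oguiso, K., Sakurai, J., Calabi-Yau threefolds of quotient type. Asian J. Math. 5 (2001), 43–77.

[Ra] Ran, Z., Hodge theory and the Hilbert scheme. J. Differential Geom. 37 (1993), 191–198.

[Sh] Shioda, T., On the Mordell-Weil lattices. Comment. Math. Univ. St. Pauli 39 (1990), 211–240.

[Vo] Voisin, C., Sur la stabilité des sous-variétés lagrangiennes des variétés symplectiques holomorphes. In: Complex projective geometry, London Math. Soc. Lecture Note Ser. 179 (1992), 294–303.
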